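\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal L}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\RR}{\mathbb R}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\step}[2]{\smallskip\noindent$\bullet$~\textsc{Step #1.} \textit{#2}}

\begin{document}
\title{\bf Convergence of almost all sign-changing solutions\\ of the fractional porous medium equation\\ on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the large-time behaviour of solutions of any sign to $\partial_tu+(-\Delta)^s(|u|^{m-1}u)=0$, with $m>1$ and $0<s<1$, in a smooth bounded domain with zero exterior data. An asymptotic profile was known to exist for data of one sign or of small energy. We prove that, outside a meagre set of data which meets every increasing line in a countable set, the rescaled solution converges uniformly to a single stable stationary state. There is no restriction on the dimension, the exponents, the shape of the domain or the energy. In a ball, if $d\ge2$ and $2s(m+1)>m-1$, each increasing line contains at most one datum whose solution is not attracted by the positive or the negative friendly giant. The proof uses neither linearization nor a \L ojasiewicz inequality. It builds subsolutions from envelopes of time translates of the orbit.
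\end{abstract}

\tableofcontents

\section{Introduction}

The fractional Laplacian describes diffusion by long jumps. A basic degenerate equation built on it is the fractional porous medium equation \cite{DPQRV}. We study it in a bounded domain:
\begin{equation}\label{FPME}
\partial_tu+(-\Delta)^su^m=0\quad\text{in }(0,\infty)\times\Omega,\qquad u=0\quad\text{in }(0,\infty)\times(\RR^d\setminus\Omega).
\end{equation}
Here $\Omega\subset\RR^d$ has smooth boundary, $d\ge1$, $0<s<1$, $m>1$, and $u^m$ stands for $|u|^{m-1}u$.

Bonforte, Sire and V\'azquez \cite{BSV} solved this problem for data of any sign. They also proved that every nontrivial nonnegative solution approaches one separable solution, the friendly giant, which extends the theorem of Aronson and Peletier \cite{AP} for $s=1$. Nonnegative solutions are by now well understood, see \cite{BV,BFR,BFV}. Their convergence rests on two facts: $t^{1/(m-1)}u$ increases in time, and there is only one positive profile.

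Both facts are lost when $u$ changes sign. There are then infinitely many profiles, and they can form continua, as they do in a ball. Compactness gives convergence along subsequences (see \cite{Vaz} for $s=1$), but does not show that a solution selects one profile. Brasco and Volzone \cite{BrV} for $s=1$, and Franzina and Volzone \cite{FV} for \eqref{FPME}, proved that it does if the initial energy is below the first excited level. In that range the only possible limits are the two ground states. We know of no convergence theorem for general data above that level.

In this paper we prove that almost every solution of \eqref{FPME} has an asymptotic profile, whatever its energy, and that this profile is stable. We deduce this from a statement about all solutions: if two different data are ordered, then every limit point of the upper orbit lies above every limit point of the lower one. We then identify the generic profiles in a ball. The conclusion there is that the sharp asymptotics of \cite{BSV} hold, up to a sign, for all data outside a threshold set.

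\section{Operator, evolution problem, and main results}

\subsection{The operator}

Functions on $\Omega$ are extended by zero, and $\rho(x)=\operatorname{dist}(x,\partial\Omega)$. We write $\A$ for the restricted fractional Laplacian,
\[
\A f(x)=\mathrm{P.V.}\int_{\RR^d}\big(f(x)-f(y)\big)J(x,y)\,dy,\qquad J(x,y)=c_{d,s}|x-y|^{-d-2s}.
\]
Let $H=\{f\in H^s(\RR^d):f=0\text{ outside }\Omega\}$, with $\|f\|_H^2=\langle\A f,f\rangle$. Then $\A:H\to H^*$ is an isomorphism. Its inverse $\G$ is symmetric and preserves positivity. For bounded $f$ we have $\G f\in C^s(\RR^d)$, and $\G f/\rho^s$ is H\"older continuous in $\overline\Omega$, see \cite{RS}. The torsion function $\Theta=\G1$ is comparable to $\rho^s$. Thus $\G$ is bounded on $L^\infty(\Omega)$ and, by duality, on $L^1(\Omega)$.

Nonlocality enters through the bound
\begin{equation}\label{kappa}
J(x,y)\ge\kappa:=c_{d,s}(\operatorname{diam}\Omega)^{-d-2s}\qquad\text{for }x,y\in\Omega .
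\end{equation}
We order $H^*$ as a space of distributions. A set is \emph{unordered} if it contains no two different elements $u_0\le u_0'$. An \emph{increasing line} is a set $\{u_0+\lambda\phi:\lambda\in\RR\}$ with $0\le\phi\in H^*$, $\phi\ne0$.

\subsection{Evolution problem and rescaling}

For each $u_0\in H^*$, Problem \eqref{FPME} has a unique solution $u\in C([0,\infty);H^*)$. It is locally Lipschitz in $t>0$ with values in $H^*$. The solution map is a contraction in $H^*$ and preserves order. See \cite[Theorem 2.2 and Section 3.2]{BSV}. We set
\[
v(\tau,x)=\big((m-1)t\big)^{\frac1{m-1}}u(t,x),\qquad \tau=\frac{\log t}{m-1}\in\RR .
\]
The rescaled equation and its potential form are
\begin{equation}\label{resc}
\partial_\tau v+\A v^m=v,\qquad\qquad \partial_\tau\G v+v^m=\G v .
\end{equation}
A \emph{profile} is a bounded solution of $\A Z^m=Z$. Thus $W=Z^m$ solves the sublinear Lane--Emden equation $\A W=|W|^{1/m-1}W$. There is exactly one nontrivial nonnegative profile $S$, and it is positive in $\Omega$ \cite[Theorem 2.3, Corollary 2.4]{BSV}. The friendly giant is
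\[
U(t,x)=\big((m-1)t\big)^{-\frac1{m-1}}S(x).
\]
We denote by $\omega(u_0)$ the set of limit points of $v(\tau)$ in $C(\overline\Omega)$ as $\tau\to\infty$. It is nonempty and consists of profiles, see Section \ref{sec.review}.

\subsection{Asymptotic behaviour}

\begin{thm}[Convergence for generic data]\label{thm.main}
Let $d\ge1$, $0<s<1$ and $m>1$. There is a set $\N\subset H^*$, which is a countable union of closed unordered sets, such that the following holds for every $u_0\in H^*\setminus\N$.
\begin{itemize}
\item[(i)] There is a profile $Z$ such that
\[
\lim_{t\to\infty}\Big\|\big((m-1)t\big)^{\frac1{m-1}}u(t)-Z\Big\|_{L^\infty(\Omega)}=0 .
\]
\item[(ii)] If $u_{0,n}\to u_0$ in $H^*$ and $Z_n\in\omega(u_{0,n})$, then $Z_n\to Z$ uniformly.
\item[(iii)] $Z\neq0$ almost everywhere, and $Z$ is stable:
\[
\int_\Omega\frac{\psi^2}{m|Z|^{m-1}}\,dx\le\|\psi\|_H^2\qquad\text{for all }\psi\in H .
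\]
\end{itemize}
\end{thm}

We take for $\N$ exactly the set of data at which (i) or (ii) fails. An unordered set meets an increasing line at most once, so it has empty interior. Together with Fubini's theorem, this gives the following consequence.

\begin{cor}\label{cor.main}
The set $\N$ is meagre in $H^*$ and meets every increasing line in a countable set. Let $\Phi_1>0,\Phi_2,\dots$ be the eigenfunctions of $\A$, and let $u_0=\sum c_k\Phi_k$ be a random element of $H^*$. If $c_1$ has no atoms and is independent of $(c_k)_{k\ge2}$, then the rescaled solution converges almost surely.
\end{cor}

Theorem \ref{thm.main} is derived from the next result, which has no exceptional set.

\begin{thm}[Ordering of limit sets]\label{thm.order}
Let $u_0\le u_0'$ be different elements of $H^*$. Then
\[
Z\le Z'\qquad\text{for every }Z\in\omega(u_0)\text{ and every }Z'\in\omega(u_0').
\]
The same conclusion holds for all pairs of data in a neighbourhood of $(u_0,u_0')$ in $H^*\times H^*$.
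\end{thm}

Finally, let $\B_\pm=\{u_0\in H^*:\omega(u_0)=\{\pm S\}\}$.

\begin{thm}[The friendly giant for signed data]\label{thm.giant}
The sets $\B_\pm$ are open. If $u_0\in\B_\pm$, then $\pm u(t)>0$ in $\Omega$ for large $t$, and
\begin{equation}\label{relerr}
\Big\|\frac{u(t)}{U(t)}\mp1\Big\|_{L^\infty(\Omega)}=O(1/t).
\end{equation}
If $\Omega$ is a ball and $d\ge2$, the profile of every $u_0\notin\N$ is radial. If moreover
\begin{equation}\label{range}
2s(m+1)>m-1,
\end{equation}
then $\N=H^*\setminus(\B_+\cup\B_-)$, and this set is unordered. Hence every increasing line has a threshold $\lambda^*\in[-\infty,\infty]$ such that $u_0+\lambda\phi\in\B_+$ for $\lambda>\lambda^*$ and $u_0+\lambda\phi\in\B_-$ for $\lambda<\lambda^*$.
\end{thm}

\noindent\textbf{Remarks.} (i) The comparison principle alone only compares limits taken along the same sequence of times. Hirsch's limit set dichotomy \cite{Hi} goes further, but it allows two ordered orbits to share a limit set which is a continuum of equilibria. This is the case we have to exclude. Pol\'a\v cik \cite{Po} and Smith and Thieme \cite{ST} excluded it for $C^1$ semiflows, by applying the Krein--Rutman theorem to the linearization. Here the linearized operator $\A(m|v|^{m-1}\,\cdot)$ degenerates on a moving nodal set of unknown structure, and we never use it in the proof of Theorem \ref{thm.order}. The \L ojasiewicz--Simon method meets the same obstacle, since the energy is not analytic. Its version for degenerate diffusion in \cite{FS} concerns nonnegative solutions.

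\noindent(ii) Several ingredients are borrowed. The convergence criterion in Lemma \ref{lem.unord}, and the passage from ordered limit sets to generic statements, are Hirsch's \cite{Hi}. Bound \eqref{kappa} was used to create positivity in \cite{BFR}, and the potential equation is central in \cite{BV}. Envelopes of translates with a variable radius go back to Caffarelli \cite{Ca}. The corrector in Lemma \ref{lem.double} is in the spirit of Evans' perturbed test functions \cite{Ev}. Section \ref{sec.ball} uses the group argument of \cite{MP} and the sliding method \cite{BN}. The new part is the growth of time windows in Section \ref{sec.env}.

\noindent(iii) The rate in \eqref{relerr} is that of \cite[Theorem 2.6]{BSV}, and $U(t+1)$ shows that it is sharp. Condition \eqref{range} holds for all $m$ when $s\ge1/2$. It is used only in Lemma \ref{lem.trace}. In a general domain one should not expect $\pm S$ to be the only stable profiles: for $s=1$ there are sign-changing local minimizers in dumbbells \cite{BMPTW}.

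\noindent(iv) We do not prove that every orbit converges. For semilinear heat equations this is false in general \cite{PS}. Nor do we treat $s=1$ or the spectral fractional Laplacian, since \eqref{kappa} fails for both.

\section{Basic estimates and comparison of potentials}

In what follows, ``solution'' means the rescaled solution with some datum in $H^*$. Unless otherwise indicated, constants depend only on $d,s,m,\Omega$.

\subsection{Review of a priori estimates}\label{sec.review}

The next proposition collects standard facts. Details and references are in Appendix 1.

\begin{prop}\label{prop.basic}
There are $C>0$ and $\vartheta\in(0,1)$ such that every solution satisfies:
\begin{itemize}
\item[(a)] $|v|\le S\le C\rho^{s/m}$ and $\|v\|_{C^\vartheta(\RR\times\overline\Omega)}\le C$;
\item[(b)] $\D(\tau):=\int_\tau^\infty\|\partial_\tau v\|_{H^*}^2\le C$;
\item[(c)] $v^m(\tau)\in H$ for a.e. $\tau$, and $v\in W^{1,1}_{\rm loc}(\RR;L^1(\Omega))$.
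\end{itemize}
\end{prop}

Let $z$ vanish on $\partial\Omega$, with $\|z\|_{C^\vartheta}\le2C$. Then $z_\pm$ exceeds half of its maximum on a ball whose radius is a power of that maximum. Hence, for some $P>1$,
\begin{equation}\label{interp}
\|z_\pm\|_\infty^P\le C\int_\Omega z_\pm\Theta,\qquad \|z\|_\infty^P\le C\|z\|_{H^*} .
\end{equation}
In particular, for fixed $\tau$ the map $u_0\mapsto v(\tau)$ is continuous from $H^*$ to $C(\overline\Omega)$. For a bounded time interval $I$ put
\[
\osc(I)=\sup_{\sigma,\sigma'\in I}\|v(\sigma)-v(\sigma')\|_\infty .
\]
By \eqref{interp},
\begin{equation}\label{osc}
\osc(I)^{2P}\le C\,|I|\int_I\|\partial_\tau v\|_{H^*}^2 .
\end{equation}
Integrating the potential equation over $[\tau,\tau+1]$, we get
\begin{equation}\label{asympst}
\|\G v(\tau)-v^m(\tau)\|_\infty\le C\osc([\tau,\tau+1])\longrightarrow0\qquad\text{as }\tau\to\infty .
\end{equation}
So the orbit is precompact in $C(\overline\Omega)$ and its limit points are profiles.

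\subsection{Two consequences of nonlocality}

\begin{lem}\label{lem.kato}
{\rm(i)} There is $c_0>0$ such that $\G z\ge c_0\big(\int_\Omega z\Theta\big)\Theta$ for every bounded $z\ge0$.

\noindent{\rm(ii)} Let $v_0,\dots,v_n\in W^{1,1}(I;L^1(\Omega))$ be bounded, with $v_j^m(\tau)\in H$ for a.e. $\tau$ and
\[
\partial_\tau v_j+\A v_j^m=v_j+F_j,\qquad F_j\in L^1(I\times\Omega).
\]
Let $V=\max_jv_j$, and let $\{A_j\}$ be a measurable partition of $I\times\Omega$ with $V=v_j$ on $A_j$. Then
\begin{equation}\label{kato}
\partial_\tau\G V+V^m\le\G\Big(V+\sum_j\mathbf 1_{A_j}\Big[F_j-\kappa\int_\Omega(V^m-v_j^m)\,dy\Big]\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $\A_0f=\A f+\kappa\int_\Omega f$. Its quadratic form on $H$ is
\[
\frac12\iint_{\Omega\times\Omega}\big(f(x)-f(y)\big)^2(J-\kappa)\,dx\,dy+\int_\Omega\Big(\kappa|\Omega|+\int_{\RR^d\setminus\Omega}J\,dy\Big)f^2\,dx .
\]
By \eqref{kappa} this is a Dirichlet form. So $\A_0$ satisfies the maximum principle, and $P_r=e^{-r\A_0}$ is a positive semigroup, strongly continuous on $L^1(\Omega)$.

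(i) We have $\A_0\G z\ge\kappa\int\G z=\kappa\int z\Theta$, while $\A_0\Theta$ is the constant $1+\kappa\int\Theta$. Compare the two.

(ii) Fix $\tau$ such that $v_j^m\in H$ and $\A v_j^m\in L^1$ for all $j$. On the section of $A_j$,
\[
\frac{V^m-P_rV^m}r\le\frac{v_j^m-P_rv_j^m}r=\frac1r\int_0^rP_{r'}\A_0v_j^m\,dr' .
\]
The right-hand side tends to $\A_0v_j^m$ in $L^1$ as $r\to0$. Hence $\A_0V^m\le\sum_j\mathbf 1_{A_j}\A_0v_j^m$ when tested with nonnegative functions in $H\cap L^\infty$. This reads
\[
\A V^m\le\sum_j\mathbf 1_{A_j}\Big[\A v_j^m-\kappa\int_\Omega(V^m-v_j^m)\Big].
\]
Now use that $\partial_\tau V=\partial_\tau v_j$ a.e. on $A_j$, and test with $\G\chi$ for bounded $\chi\ge0$.
\end{proof}

Let $u_0\le u_0'$ be different data, with solutions $v,v'$. Then $z=v'-v\ge0$, and $z(\tau)\ne0$ for all sufficiently negative $\tau$, by continuity at $t=0$. Since $\frac d{d\tau}\int z\Phi_1\ge-C\int z\Phi_1$, in fact $z(\tau)\neq0$ for every $\tau$. By Lemma \ref{lem.kato}(i), for every $\tau_1$ there is $c>0$ with
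\begin{equation}\label{strict}
\G v'(\tau_1)\ge\G v(\tau_1)+c\,\Theta .
\end{equation}
As $|\G f|\le\|f\|_\infty\Theta$, this inequality persists, with a smaller $c$, under small perturbations of both data in $H^*$.

\subsection{Comparison of potentials}

We call $V\in C(I;L^\infty(\Omega))$ a \emph{potential subsolution} if $\partial_\tau\G V+V^m\le\G V$ in the sense of distributions in $I\times\Omega$.

\begin{lem}\label{lem.comp}
Let $I=[\tau_1,\tau_2]$ and let $v'$ be a solution. If $V$ is a potential subsolution and $\G V\le\G v'$ at $\tau_1$, then $\G V\le\G v'$ on $I$.

More generally, let $V\in C(I;L^\infty(\Omega))$, and let $\psi$ be continuous on $I\times\RR^d$, with $\psi(\tau)\in H^s(\RR^d)$ and $\psi\le0$ outside $\Omega$. Suppose that
\[
(-\Delta)^s\psi=V-v',\qquad\partial_\tau\psi\le\psi-V^m+(v')^m\qquad\text{in }I\times\Omega .
\]
If $\psi(\tau_1)\le0$, then $\psi\le0$ on $I$.
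\end{lem}

\begin{proof}
The first statement is the case $\psi=\G(V-v')$ of the second. Let $M(\tau)=\sup\psi_+(\tau)$, and suppose $0<\varepsilon<M(\tau)$. The function $\zeta=(\psi(\tau)-M(\tau)+\varepsilon)_+$ is a nonzero element of $H$, and
\[
\int_\Omega(V-v')(\tau)\,\zeta=\langle(-\Delta)^s\psi(\tau),\zeta\rangle\ge0 .
\]
So there is a set of positive measure on which $\psi(\tau)>M(\tau)-\varepsilon$ and $V(\tau)\ge v'(\tau)$. On this set, $V^m-(v')^m\ge-o(1)$ during $[\tau-h,\tau]$ as $h\to0$, uniformly in $\tau$ and $\varepsilon$. Integrating the inequality for $\psi$ there and letting $\varepsilon\to0$, we obtain
\[
M(\tau)\le e^hM(\tau-h)+o(h).
\]
This is also true when $M(\tau)=0$. Iterating from $M(\tau_1)=0$ and letting $h\to0$ gives $M\equiv0$.
\end{proof}

An orbit which does not converge is far from being monotone, in the following quantitative sense.

\begin{lem}\label{lem.unord}
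There are $c_1>0$ and $Q\ge1$ such that, if $v(\tau)$ does not converge as $\tau\to\infty$, then
\[
\int_\Omega\big(v^m(\sigma')-v^m(\sigma)\big)_+\ge c_1\|v(\sigma')-v(\sigma)\|_\infty^Q\qquad\text{for all }\sigma,\sigma'\in\RR .
\]
\end{lem}

\begin{proof}
Let $z=v(\sigma')-v(\sigma)$ and $h=|\sigma'-\sigma|>0$. Suppose $\G z\le0$. By Lemma \ref{lem.comp} the sequence $\G v(\sigma+nh)$, $n\ge0$, is monotone. By compactness $v(\sigma+nh)$ converges, and by \eqref{osc} so does $v(\tau)$. This is excluded, so $\G z$ is positive somewhere. Lemma \ref{lem.kato}(i) gives
\[
\G z\le\Big(\|z_+\|_\infty-c_0\int z_-\Theta\Big)\Theta .
\]
Hence $\|z_+\|_\infty\ge c_0\int z_-\Theta$, and \eqref{interp} yields $\|z_+\|_\infty\ge c\|z\|_\infty^P$. Finally, $a^m-b^m\ge2^{1-m}(a-b)^m$ for $a\ge b$. Therefore
\[
\int\big(v^m(\sigma')-v^m(\sigma)\big)_+\ge c\Big(\int z_+\Big)^m\ge c\|z_+\|_\infty^{Pm}.\qedhere
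\]
\end{proof}

\section{Envelopes of time translates}\label{sec.env}

Fix two solutions $v$ and $v'$. The maximum of $v$ over a sliding time window is a subsolution, and by \eqref{kappa} it is a strict one when $v$ oscillates in the window. We use this gain in two ways. If the oscillation is large, the window can be stopped, which keeps $v'$ above a fixed level forever. If it is small, the gain pays for a slow lengthening of the window.

\subsection{The envelope inequality}

Let $b(\tau)$ be Lipschitz, with $b(\tau)>\tau$ and $1\le\dot b\le2$. Define
\[
V(\tau,x)=\max_{\sigma\in[\tau,b(\tau)]}v(\sigma,x),
\]
and let $\Sigma(\tau,x)$ be the set of times $\sigma$ at which the maximum is attained. The \emph{gain} and the \emph{cost} are
\begin{align*}
g(\tau,x)&=\kappa\min_{\sigma\in\Sigma(\tau,x)}\int_\Omega\big(V^m(\tau,y)-v^m(\sigma,y)\big)\,dy,\\
E(\tau,x)&=\big(\dot b(\tau)-1\big)\,(\partial_\tau v)(b(\tau),x)\,\mathbf 1_{\{b(\tau)\in\Sigma(\tau,x)\}} .
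\end{align*}
The function $g$ is nonnegative and lower semicontinuous. The function $E$ is locally integrable in time with values in $L^1(\Omega)$, by Proposition \ref{prop.basic}(c). It is nonnegative, because the derivative is nonnegative at a maximum located at the right endpoint.

\begin{lem}\label{lem.env}
In the sense of distributions,
\begin{equation}\label{env}
\partial_\tau\G V+V^m\le\G(V+E-g).
\end{equation}
\end{lem}

\begin{proof}
Let $(h_j)_{j\ge1}$ be dense in $[0,\infty)$. Put $\theta_0=b$, $\theta_j(\tau)=\min\{\tau+h_j,b(\tau)\}$ and $v_j(\tau)=v(\theta_j(\tau))$. These functions satisfy the hypotheses of Lemma \ref{lem.kato}(ii) with $F_j=(\dot\theta_j-1)(\partial_\tau v)(\theta_j)$. Apply that lemma to $V_n=\max_{j\le n}v_j$, choosing $A_0=\{v_0=V_n\}$. On $A_j$ with $j\ge1$ we have $\theta_j<b$, hence $F_j=0$. Therefore
\[
\partial_\tau\G V_n+V_n^m\le\G\big(V_n+F_0\mathbf 1_{\{v_0=V_n\}}-g_n\big),\qquad g_n=\kappa\sum_j\mathbf 1_{A_j}\int_\Omega(V_n^m-v_j^m)\ge0 .
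\]
As $n\to\infty$, $V_n\uparrow V$ locally uniformly, and the sets $\{v_0=V_n\}$ decrease to $\{v_0=V\}$. At each point $(\tau,x)$, the times $\theta_j(\tau)$ selected by the partition accumulate only in $\Sigma(\tau,x)$. So $\liminf g_n\ge g$. We conclude by dominated convergence and Fatou's lemma.
\end{proof}

\begin{defn}
A length $N>0$ is \emph{admissible at time $\tau$} if
\[
\G v'(\tau)\ge\G\Big(\max_{\sigma\in[\tau,\tau+N]}v(\sigma)\Big).
\]
\end{defn}

If $N$ is admissible at $\tau$, so is every smaller length. Moreover $N$ is admissible at all later times. Indeed, for $b(\tau)=\tau+N$ the cost vanishes, so $V$ is a potential subsolution and Lemma \ref{lem.comp} applies.

In the next two lemmas, $\eta\in(0,1]$ is a fixed unit of time.

\subsection{Stopping the window}

\begin{lem}\label{lem.stop}
There are $\theta>0$ and $C_\eta>0$ with the following property. Suppose that $v$ does not converge and that $N\ge12\eta$ is admissible at time $\tau$. Let
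\[
I=[\tau+N/3,\tau+2N/3],\qquad\delta=C_\eta\big(\D(\tau)/N\big)^\theta .
\]
Then either $\osc(I)\le\delta$, or
\begin{equation}\label{stopped}
\G v'(\tau')\ge\G v(\sigma)-\delta\,\Theta\qquad\text{for all }\sigma\in I\text{ and all }\tau'\ge\tau+N .
\end{equation}
\end{lem}

\begin{proof}
The first and the last third of $[\tau,\tau+N]$ each contain at least $N/(4\eta)$ non-overlapping intervals of length $\eta$. By \eqref{osc}, we can choose $[a,a+\eta]$ in the first third and $[a',a'+\eta]$ in the last third such that the oscillation on both is at most
\[
\delta_0=C\big(\D(\tau)/N\big)^{1/(2P)} .
\]
Let $V$ be the envelope with $b(\tau')=\tau'+a'-a$. For $\tau'\in[a,a+\eta]$ its window contains $[a+\eta,a']\supset I$, and $|V(\tau')-V(a)|\le\delta_0$.

For each $\sigma$ in the window there is $\sigma'\in I$ with $\|v(\sigma')-v(\sigma)\|_\infty\ge\osc(I)/2$. Since $V$ lies above both $v(\sigma)$ and $v(\sigma')$, Lemma \ref{lem.unord} gives
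\[
g\ge g_0:=\kappa c_1\big(\osc(I)/2\big)^Q\qquad\text{on }[a,a+\eta]\times\Omega .
\]
Put $\theta=1/(2PQ)$. If $g_0\le3\delta_0/\eta$, then $\osc(I)\le\delta$ for a suitable $C_\eta$. As $\D(\tau)/N\le C/\eta$, we may also assume $\delta_0\le\delta$.

If $g_0>3\delta_0/\eta$, let $\widetilde V=V(a)-\delta_0$. Averaging \eqref{env}, in which $E=0$, over $[a,a+\eta]$, we find
\[
\widetilde V^m\le\G\big(\widetilde V+2\delta_0+\delta_0/\eta-g_0\big)\le\G\widetilde V .
\]
So $\widetilde V$ is a potential subsolution which does not depend on time. The length $a'-a\le N$ is admissible at $a$, hence $\G\widetilde V\le\G v'(a)$. By Lemma \ref{lem.comp}, $\G\widetilde V\le\G v'(\tau')$ for all $\tau'\ge a$. Since $\widetilde V\ge v(\sigma)-\delta_0$ for $\sigma\in I$, this proves \eqref{stopped}.
\end{proof}

\subsection{Doubling the window}

We have no pointwise bound for $\partial_\tau v$, hence none for the cost $E$. But the time integral of $E$ is bounded at each point by the oscillation of $v$. We therefore pay the cost with a delay. This is possible for potentials, because the delay lowers $V$, and lowering $V$ decreases the term $V^m$ in \eqref{env}.

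Fix a continuous function $\chi$ with $0\le\chi\le1$, and put
\begin{equation}\label{ell}
\ell(\tau)=\int_\Omega v^m(\tau)\,\chi .
\end{equation}

\begin{lem}\label{lem.double}
There is $K=K_\eta>0$ with the following property. Let $N\ge12\eta$ be admissible at time $T$, and let $T'>T$ and $\delta>0$. Suppose that $\osc(I)\le\delta$ for every interval $I\subset[T,T']$ of length at most $N$, and that
\[
\ell(T')\le\ell(T)-K\delta .
\]
Then $T'\ge T+3N$, and $2N$ is admissible at time $T'-2N$.
\end{lem}

\begin{proof}
There is $C_1$ such that $\ell$ varies by at most $C_1\delta$ on each of these intervals. Set
\[
\varepsilon_1=\min\{1/C_1,\kappa\eta/2\},\qquad K=4C_1+4/\varepsilon_1 .
\]
Then $T'\ge T+3N$.

\step{1}{Choice of the right endpoint.} The function $M(\sigma)=\max_{[\sigma,T']}\ell$ is nonincreasing on $[T,T']$. For $b\in[T+N,T'-2\eta]$ let
\[
\gamma(b)=M(b-N+2\eta)-M(b-2\eta)\in[0,C_1\delta],\qquad\beta(b)=\varepsilon_1\gamma(b)/\delta\in[0,1],
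\]
and let $\beta(b)=0$ for other values of $b$. Define $b(\tau)$ by $\dot b=1+\beta(b)$ and $b(T)=T+N$. Thus $b(\tau)-\tau\ge N$, and $E=0$ for $\tau<T$. Let $\tau_*$ be the time at which $b(\tau_*)=T'$. We have
\[
\int_{T+N}^{T'-2\eta}\gamma=\int_{T+2\eta}^{T+N-2\eta}M-\int_{T'-N}^{T'-4\eta}M\ge(N-4\eta)\big(M(T+N)-M(T'-N)\big)\ge\frac N2(K-2C_1)\delta .
\]
So the final length of the window is
\begin{equation}\label{length}
T'-\tau_*=N+\int\frac{\beta}{1+\beta}\,db\ge N+\frac{\varepsilon_1}{2\delta}\int\gamma\,db\ge2N .
\end{equation}

\step{2}{The gain dominates the recent cost.} Let $\overline E(\tau,x)=\int_{\tau-\eta}^\tau E(\tau',x)\,d\tau'$. We claim that
\begin{equation}\label{pay}
2\overline E\le\eta\,g\qquad\text{a.e. in }[T,\tau_*]\times\Omega .
\end{equation}
Fix $x$ such that $v(\cdot,x)$ is locally absolutely continuous, and $\tau$ such that $\overline E(\tau,x)>0$. Write $b=b(\tau)$ and $b_-=b(\tau-\eta)\ge b-2\eta$.

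Suppose that $\tau'\in[\tau-\eta,\tau]$ and $E(\tau',x)>0$. The window at time $\tau'$ contains $[b_-,b(\tau')]$. So at $\sigma=b(\tau')$ the function $v(\sigma,x)$ equals its running maximum $R(\sigma)=\max_{[b_-,\sigma]}v(\cdot,x)$. The derivatives of these two functions agree a.e. where the functions agree. Changing variables, we obtain
\begin{equation}\label{cost}
\overline E(\tau,x)\le\sup_{[b_-,b]}\beta\cdot\big(R(b)-R(b_-)\big)\le\delta\sup_{[b-2\eta,b]}\beta .
\end{equation}

Next, there is $\tau'\in(\tau-\eta,\tau)$ with $v(b(\tau'),x)=V(\tau',x)$ and $(\partial_\tau v)(b(\tau'),x)>0$. Hence $V(\tau,x)>V(\tau',x)\ge v(\sigma,x)$ for all $\sigma\in[\tau,b(\tau')]$. This shows that
\[
\Sigma(\tau,x)\subset[b-2\eta,b].
\]
Take $\sigma\in\Sigma(\tau,x)$, and $b'\in[b-2\eta,b]$ with $\beta(b')>0$. Since $\gamma(b')>0$, the maximum $M(b'-N+2\eta)$ is attained at some
\[
\sigma^*\in[b'-N+2\eta,b'-2\eta]\subset[b-N,b]\subset[\tau,b].
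\]
On the other hand $b'-2\eta\le\sigma\le T'$, so $\ell(\sigma)\le M(b'-2\eta)$. Therefore
\[
\int_\Omega\big(V^m(\tau)-v^m(\sigma)\big)\ge\int_\Omega\big(V^m(\tau)-v^m(\sigma)\big)\chi\ge\ell(\sigma^*)-\ell(\sigma)\ge\gamma(b').
\]
It follows that $g(\tau,x)\ge(\kappa\delta/\varepsilon_1)\sup_{[b-2\eta,b]}\beta$. Together with \eqref{cost} and $\varepsilon_1\le\kappa\eta/2$, this gives \eqref{pay}.

\step{3}{The corrected envelope.} Define
\[
Y(\tau,x)=\int_{\tau-\eta}^\tau\Big(1-\frac{\tau-\tau'}\eta\Big)E(\tau',x)\,d\tau' .
\]
Then $0\le Y\le\overline E$ and $\partial_\tau Y=E-\overline E/\eta$. The argument for \eqref{cost} also shows that $\int_{\tau-h}^\tau E\le\osc([b(\tau-h),b(\tau)])$ for $h\le\eta$. So $Y$ is continuous in time with values in $L^\infty(\Omega)$. Let $\widetilde V=V-Y\le V$. By \eqref{env} and \eqref{pay},
\[
\partial_\tau\G\widetilde V+\widetilde V^m\le\G\big(V-g+\overline E/\eta\big)\le\G\big(V-\overline E/\eta\big)\le\G\widetilde V .
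\]
Thus $\widetilde V$ is a potential subsolution on $[T,\tau_*]$. We have $Y(T)=0$, and $Y(\tau_*)=0$ because $\beta$ vanishes on $(T'-2\eta,T']$. Since $N$ is admissible at $T$, Lemma \ref{lem.comp} gives $\G V(\tau_*)\le\G v'(\tau_*)$. By \eqref{length}, $2N$ is admissible at $\tau_*\le T'-2N$, and hence at $T'-2N$.
\end{proof}

\section{Asymptotic behaviour. Convergence to a stationary state}

\subsection{Ordering of limit sets. Proof of Theorem \ref{thm.order}}

Let $v,v'$ be any two solutions satisfying \eqref{strict} at some time $\tau_1$. This covers the data in the theorem and all nearby pairs. Fix $\chi$ as in \eqref{ell} and put
\[
\ell_+=\limsup_{\tau\to\infty}\ell(\tau),\qquad\ell_-=\liminf_{\tau\to\infty}\ell(\tau),\qquad\ell'_-=\liminf_{\tau\to\infty}\int_\Omega(v')^m(\tau)\,\chi .
\]
It suffices to prove that $\ell_+\le\ell'_-$. Indeed, this gives $\int Z^m\chi\le\int(Z')^m\chi$ for all limit points $Z$, $Z'$ and all $\chi$.

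By \eqref{asympst}, these limits do not change if $v^m$ and $(v')^m$ are replaced by $\G v$ and $\G v'$. So Lemma \ref{lem.comp} gives $\ell_-\le\ell'_-$. Suppose, for a contradiction, that
\begin{equation}\label{contra}
\ell_-\le\ell'_-<\ell_+-4\varepsilon\qquad\text{for some }\varepsilon>0 .
\end{equation}
In particular $v$ does not converge, and $\D(\tau)>0$ for all $\tau$.

\step{1}{An initial window.} Choose $\eta\in(0,1]$ so small that $\osc([\tau_1,\tau_1+12\eta])\le c$, where $c$ is the constant in \eqref{strict}. Then $N_0=12\eta$ is admissible at $\tau_1$, and hence at all later times. With the constants of Lemmas \ref{lem.stop} and \ref{lem.double}, let
\[
N_k=2^kN_0,\qquad\delta_k=C_\eta\big(\D(\tau_0)/N_k\big)^\theta .
\]
We fix $\tau_0\ge\tau_1$ so large that
\[
3K\sum_{k\ge0}\delta_k\le\varepsilon,\qquad\delta_0\int_\Omega\Theta\le\varepsilon,\qquad|\Omega|\sup_{\tau\ge\tau_0}\|\G v(\tau)-v^m(\tau)\|_\infty\le\varepsilon .
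\]

\step{2}{Small oscillation in admissible windows.} Suppose that $N_k$ is admissible at a time $\tau\ge\tau_0$, and that $I=[\tau+N_k/3,\tau+2N_k/3]$ contains a point $\sigma$ with $\ell(\sigma)\ge\ell_+-2\varepsilon$. Then $\osc(I)\le\delta_k$. Otherwise \eqref{stopped} holds, and integrating it against $\chi$ gives $\ell'_-\ge\ell(\sigma)-2\varepsilon\ge\ell_+-4\varepsilon$. This contradicts \eqref{contra}.

\step{3}{Iteration.} Choose $T_0\ge\tau_0+N_0$ with $\ell(T_0)\ge\ell_+-\varepsilon$. Let $T_{k+1}$ be the first time after $T_k$ at which $\ell$ takes the value $\ell(T_k)-3K\delta_k$. These times exist, because all these values are at least $\ell_+-2\varepsilon>\ell_-$. By construction,
\begin{equation}\label{high}
\ell\ge\ell_+-2\varepsilon\qquad\text{on }[T_k,T_{k+1}]\text{ for every }k .
\end{equation}
We claim that $T_k-N_k\ge\tau_0$ and that $N_k$ is admissible at time $T_k-N_k$. This is true for $k=0$. Assume it for some $k$. By Step 2 and \eqref{high}, the oscillation is at most $\delta_k$ on every interval of length $N_k/3$ which starts in $[T_k,T_{k+1}]$. So it is at most $3\delta_k$ on every subinterval of $[T_k,T_{k+1}]$ of length at most $N_k$. Lemma \ref{lem.double}, with $\delta=3\delta_k$, shows that $T_{k+1}\ge T_k+3N_k$ and that $N_{k+1}$ is admissible at $T_{k+1}-N_{k+1}\ge\tau_0$. The claim follows.

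Hence $T_k\to\infty$, and \eqref{high} gives $\ell_-\ge\ell_+-2\varepsilon$. This contradicts \eqref{contra}. \qed

\subsection{The exceptional set. Proof of Theorem \ref{thm.main}}

\step{1}{Convergence and continuity.} Let $(\chi_j)$ be dense among the continuous functions on $\overline\Omega$ with values in $[0,1]$. Define
\[
\overline\ell_j(u_0)=\lim_{r\to0}\ \sup\Big\{\int_\Omega Z^m\chi_j:\ Z\in\omega(\tilde u_0),\ \|\tilde u_0-u_0\|_{H^*}<r\Big\},
\]
and define $\underline\ell_j(u_0)$ in the same way with an infimum. The first function is upper semicontinuous and the second is lower semicontinuous. Profiles form a compact subset of $C(\overline\Omega)$, and the $\chi_j$ separate them. So (i) and (ii) hold at $u_0$ exactly when $\underline\ell_j(u_0)=\overline\ell_j(u_0)$ for all $j$. Therefore $\N$ is the union of the closed sets
\[
\N_{j,p,p'}=\{u_0:\ \underline\ell_j(u_0)\le p,\ \ \overline\ell_j(u_0)\ge p'\},\qquad p<p'\text{ rational}.
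\]
If $u_0\le u_0'$ are different, the second statement of Theorem \ref{thm.order} gives $\overline\ell_j(u_0)\le\underline\ell_j(u_0')$. So each $\N_{j,p,p'}$ is unordered.

\step{2}{Stability.} Let $u_0\notin\N$ have profile $Z$, and let $a_\varepsilon=m(|Z|+\varepsilon)^{m-1}$ for $\varepsilon>0$. Let $\Lambda$ and $\psi>0$ be the principal eigenvalue and eigenfunction of $\A\psi=\Lambda\psi/a_\varepsilon$. Let $v'$ be the solution with datum $u_0+\lambda$, where $\lambda>0$ is a small constant. By (i) and (ii), both $|v|$ and $|v'|$ are at most $|Z|+\varepsilon$ for large $\tau$. At such times $z=v'-v$ is nonnegative and nonzero, and $(v')^m-v^m\le a_\varepsilon z$. Hence
\[
\frac d{d\tau}\int z\psi=\int z\psi-\Lambda\int\big((v')^m-v^m\big)\frac{\psi}{a_\varepsilon}\ge(1-\Lambda)\int z\psi .
\]
Since $z$ is bounded, $\Lambda\ge1$. That is, $\int\zeta^2/a_\varepsilon\le\|\zeta\|_H^2$ for all $\zeta\in H$. Letting $\varepsilon\to0$ gives the inequality in (iii), which forces $Z\ne0$ a.e. \qed

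\section{The friendly giant. Proof of Theorem \ref{thm.giant}}\label{sec.ball}

\subsection{Eventual positivity and relative error}

By symmetry it is enough to consider $u_0\in\B_+$. Apply Lemma \ref{lem.kato}(ii) to $v$ and to the constant-in-time function $S/2$, whose source term $(2^{-m}-\frac12)S$ is negative. Subtract the potential equation for $v$ and integrate over $\Omega$. With $z=(S/2-v)_+$ and $y=\int z\Theta$, we obtain
\[
\dot y\le\int_{\{z>0\}}\Big(z-\kappa\int_\Omega\big(v^m-(S/2)^m\big)_+\Big)\Theta .
\]
Since $v\to S$ uniformly, the bracket is at most $-c<0$ for large $\tau$. As long as $y>0$, \eqref{interp} then gives
\[
\dot y\le-c\,y/\|z\|_\infty\le-c'y^{1-1/P}.
\]
So $v(\tau_1)\ge S/2$ at some finite time $\tau_1$. In the original variables this says that $u(t_1)\ge U(t_1+t_2)$ for some $t_1,t_2>0$. By comparison and Proposition \ref{prop.basic}(a),
\[
U(t+t_2)\le u(t)\le U(t)\qquad\text{for }t\ge t_1 .
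\]
This proves positivity and \eqref{relerr}.

The solution $\tilde v$ with a datum close to $u_0$ satisfies $\G\tilde v(\tau_1)\ge\G(S/4)$, by Lemma \ref{lem.kato}(i). Using Lemma \ref{lem.comp}, compare it with the separable solution which equals $S/4$ at $\tau_1$. Every limit point $Z$ of $\tilde v$ then satisfies $Z^m=\G Z\ge\G S=S^m$, so $Z=S$. Thus $\B_+$ is open.

\subsection{The case of the ball}

Let $\Omega$ be the unit ball, with $d\ge2$, so that $\Theta=c(1-|x|^2)_+^s$. Let $u_0\notin\N$ have profile $Z$, and put $W=Z^m=\G Z$. For $\lambda>0$, let $v'$ be the solution with datum $u_0+\lambda$. Choose $Z'\in\omega(u_0+\lambda)$ and put $W'=(Z')^m$. By Theorem \ref{thm.main}(ii), $W'\to W$ uniformly as $\lambda\to0$.

\step{1}{$W$ is radial.} Suppose it is not. By Theorem \ref{thm.order}, the closed set
\[
\mathcal R=\{O\in SO(d):W\circ O\le W'\}
\]
contains a neighbourhood of the identity. If $W'=W\circ O$ for some $O$, then $W\circ O'\le W\circ O$ for all $O'$ near the identity, and the integrals of the two sides are equal. So $W$ is invariant under a neighbourhood of the identity, hence radial, which is excluded. Therefore, for every $O\in\mathcal R$, Lemma \ref{lem.kato}(i) gives $W'-W\circ O=\G(Z'-Z\circ O)\ge c\Theta$ with $c>0$. It follows that $\mathcal R$ is open, so $\mathcal R=SO(d)$. Letting $\lambda\to0$, we get $W\circ O\le W$ for all $O$. So $W$ is radial after all.

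\step{2}{Dilations.} From now on we assume \eqref{range}. The function $W/\Theta$ is constant on $\partial\Omega$, and by Lemma \ref{lem.trace} the constant is not zero. Changing the sign of $u_0$ if necessary, we may suppose it is negative. Since $|\G v(\tau)-W|\le\|v(\tau)-Z\|_\infty\Theta$, there are $\mu_0>1$, $c>0$ and $\tau_1$, independent of $\lambda$, such that
\begin{equation}\label{neg}
\G v(\tau)\le-c\,\Theta\qquad\text{for }1/\mu_0\le|x|\le1,\ \ \tau\ge\tau_1 .
\end{equation}
Let $\alpha=2sm/(m-1)$. For $1\le\mu\le\mu_0$ set
\[
\Psi_\mu(\tau,x)=\mu^\alpha(\G v)(\tau,x/\mu),\qquad v_\mu(\tau,x)=\mu^{\alpha/m}v(\tau,x/\mu),\qquad W_\mu(x)=\mu^\alpha W(x/\mu).
\]
In $\Omega$ we have $(-\Delta)^s\Psi_\mu=v_\mu$ and $\partial_\tau\Psi_\mu+v_\mu^m=\Psi_\mu$. Outside $\Omega$ we have $\Psi_\mu\le0$, by \eqref{neg}.

The quotient $\G v(\tau_1)/\Theta$ is continuous in $\overline\Omega$ and negative near $\partial\Omega$, and $\Theta(x/\mu)\ge\Theta(x)$. Hence $\Psi_\mu(\tau_1)\le\G v(\tau_1)+o(1)\Theta$ as $\mu\downarrow1$. By \eqref{strict}, $\Psi_\mu(\tau_1)\le\G v'(\tau_1)$ for $\mu$ close to $1$. The general form of Lemma \ref{lem.comp} propagates this inequality. Letting $\tau\to\infty$ along a sequence which gives $Z'$, we obtain $W_\mu\le W'$ in $\RR^d$ for $\mu$ close to $1$.

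\step{3}{Sliding.} Suppose that $W_\mu\le W'$ for some $\mu\in(1,\mu_0)$. Then $W'-W_\mu$ is nonnegative, $s$-superharmonic in $\Omega$, and positive on $\partial\Omega$. By the strong maximum principle it is positive in $\overline\Omega$. So the inequality persists for slightly larger $\mu$. Hence $W_{\mu_0}\le W'$, and letting $\lambda\to0$ gives $W_{\mu_0}\le W$. Taking maxima over $\RR^d$, we find $\mu_0^\alpha\max W\le\max W$. Thus $W\le0$. Since $W\ne0$, we conclude that $Z=-S$.

\step{4}{The threshold.} We have shown that $H^*\setminus\N\subset\B_+\cup\B_-$. The reverse inclusion holds because $\B_\pm$ are open. By comparison and $|v|\le S$, data above an element of $\B_+$ belong to $\B_+$, and data below an element of $\B_-$ belong to $\B_-$. So if $\N$ contained two different ordered points, it would contain the segment between them. This is impossible by Corollary \ref{cor.main}. The existence of $\lambda^*$ follows. \qed

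\section{Appendix 1. Reminder about regularity. Proof of Proposition \ref{prop.basic}}

(a) Bounded data with compact support satisfy $|u_0|\le U(\varepsilon)$ for small $\varepsilon$, hence $|u|\le U$ by comparison. By density and contraction this holds for all data in $H^*$. So $|v|\le S$, and $S^m=\G S\le C\rho^s$.

We use the following interior estimate, due to Athanasopoulos and Caffarelli \cite{AC}; see also \cite{DPQRV,DPQR}. \emph{Let $u$ be an energy solution, of any sign, of $\partial_tu+(-\Delta)^su^m=0$ in $(0,2)\times B_2$, with $|u|\le A$ in $(0,2)\times\RR^d$. Then $u$ is H\"older continuous in $(1,2)\times B_1$, with exponent and norm depending only on $d,s,m,A$.}

The scaling $u\mapsto k\,u(k^{m-1}t,x)$ acts as a translation in $\tau$, so it is enough to consider $t$ near $1$. Apply the estimate to $u(t_0+r^{2s}t,x_0+rx)$, with $r$ a small multiple of $\rho(x_0)$. This bounds the local H\"older seminorm at $(t_0,x_0)$ by a negative power of $\rho(x_0)$. Together with $|u|\le C\rho^{s/m}$, it gives a global H\"older bound with a smaller exponent.

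(b) The rescaled equation is the gradient flow in $H^*$ of
\[
\mathcal E(v)=\frac1{m+1}\int_\Omega|v|^{m+1}-\frac12\|v\|_{H^*}^2 .
\]
By the chain rule for subdifferentials \cite[Lemme 3.3]{Br}, $\frac d{d\tau}\mathcal E(v)=-\|\partial_\tau v\|_{H^*}^2$. By (a), $\mathcal E(v)$ is bounded.

(c) For a.e. $\tau$ we have $\A v^m=v-\partial_\tau v\in H^*$, so $v^m\in H$. For the second statement we follow \cite[Section 8]{DPQRV}. Let $u^h(t)=u(t+h)$. For $t_0>0$, the contraction identity in $H^*$ gives
\[
\int_{t_0}^\infty\!\!\int_\Omega(u^h-u)\big((u^h)^m-u^m\big)\le\frac12\|u^h(t_0)-u(t_0)\|_{H^*}^2\le C(t_0)h^2 .
\]
Hence $\partial_t(|u|^{(m-1)/2}u)\in L^2$ for $t\ge t_0$. So, for a.e. $x$, the function $u(\cdot,x)$ is the image of an absolutely continuous function under a map which is locally Lipschitz away from zero. In particular it maps null sets to null sets. The $L^1$ contraction and homogeneity give $\|u^h(t)-u(t)\|_{L^1}\le C(t_0)h$ for $t\ge t_0$, see \cite{BC}. Therefore $u(\cdot,x)$ also has locally bounded variation, and this variation is integrable in $x$. By the Banach--Zarecki theorem, $u(\cdot,x)$ is locally absolutely continuous, and $\partial_tu\in L^1_{\rm loc}((0,\infty);L^1(\Omega))$. \qed

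\section{Appendix 2. The boundary trace of a profile}

For a Lipschitz nonlinearity, the next lemma would follow from the Pohozaev identity of Ros-Oton and Serra \cite{RS2}. Ours is only H\"older continuous, so we give a direct proof.

\begin{lem}\label{lem.trace}
Let $\Omega$ be the unit ball and assume \eqref{range}. If $Z\ne0$ is a profile, then $Z^m/\rho^s$ does not vanish identically on $\partial\Omega$.
\end{lem}

\begin{proof}
Let $W=Z^m$, $q=1+1/m$ and $f(a)=|a|^{q-2}a$. Define $\alpha$ and $W_\mu$ as in Section \ref{sec.ball}, with $\mu=1+h>1$. Thus $(-\Delta)^sW_\mu=f(W_\mu)$ in $B_\mu$. Condition \eqref{range} says that $\alpha q>1$.

Suppose that the trace vanishes. Then $|W|\le C\rho^{s+\varepsilon}$ for some $\varepsilon\in(0,s)$, and so $|(-\Delta)^sW|\le C\rho^{\varepsilon-s}$ outside $\overline\Omega$. The distribution $(-\Delta)^sW$ has no part concentrated on $\partial\Omega$, because its action on a test function cut off to the layer $\{\rho<r\}$ is $O(r^{1-s})$. Testing the equation for $W_\mu$ with $W$, and $(-\Delta)^sW$ with $W_\mu$, we obtain
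\begin{equation}\label{poh1}
\int\big(f(W_\mu)W-f(W)W_\mu\big)=\int_{B_\mu\setminus\Omega}W_\mu\,(-\Delta)^sW=O(h^{1+\varepsilon}).
\end{equation}

By the interior Schauder estimates \cite[Section 2]{RS}, a $C^\beta$ bound for $W$ improves to a $C^{\beta'}$ bound for every $\beta'<\min\{\beta/m+2s,1\}$. We start from $\beta=s$ and iterate, rescaling by the distance to the boundary. This gives
\[
[W]_{C^\beta(B_{\rho(x)/2}(x))}\le C\rho(x)^{s-\beta}\qquad\text{for }s\le\beta<\min\{\alpha,1\}.
\]
Choose such a $\beta$ with $\beta q>1$. Then $|W_\mu-W|\le Ch^\beta\rho^{s-\beta}$ where $\rho\ge4h$, and $|W_\mu-W|\le Ch^s$ elsewhere. Hence
\begin{equation}\label{poh2}
\int|W_\mu-W|^q=o(h).
\end{equation}

The function
\[
R(a,b)=f(a)b-f(b)a+\frac{2-q}q\big(|a|^q-|b|^q\big)
\]
is homogeneous of degree $q$. Away from the origin it vanishes on the diagonal together with its first derivatives. So $|R(a,b)|\le C|a-b|^q$. Integrating $R(W_\mu,W)$ and using \eqref{poh1} and \eqref{poh2}, we find
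\[
\frac{2-q}q\big(\mu^{\alpha q+d}-1\big)\int|W|^q=o(h).
\]
Therefore $W=0$, a contradiction.
\end{proof}

\end{document}
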